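\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\MonV}{\mathbb{M}(\mathbb{V})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\low}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\begin{document}

\title{The decision problem for monadic BL-algebras\\ and Hájek's monadic fuzzy logics}
\author{Claude}
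\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we prove that the equational and quasi-equational theories of monadic BL-algebras are decidable, and in fact coNP-complete, although this variety is not generated by its finite members. The same holds for the monadic algebras over any nontrivial finitely based variety of BL-algebras. Thus Hájek's calculus S5($L$) is coNP-complete for every consistent extension $L$ of basic logic by finitely many axioms. The proof rests on a new semantics whose models are finite arrays of integers. With the same semantics we show that the one-variable fragment of the basic predicate logic BL$\forall$ is coNP-complete. Finally, we show that modal axioms behave differently: there is a finitely based variety of monadic BL-algebras whose equational theory is undecidable.
\end{abstract}

\section{Introduction}

Hájek's basic logic BL \cite{H98} is the logic of continuous t-norms \cite{CEGT}. Its set of theorems is coNP-complete \cite{BHMV}, whereas its predicate version BL$\forall$ is undecidable. Between the two lies the fragment of BL$\forall$ with unary predicates and a single object variable, which can be read as a fuzzy version of the modal logic S5. In \cite{H10} Hájek proposed a modal calculus S5($L$) for this fragment, over any axiomatic extension $L$ of BL. The algebras of this calculus, called monadic BL-algebras, were introduced by Castaño, Cimadamore, Díaz Varela and Rueda in \cite{CCDR17}. They developed the basic theory, described the totally ordered members, and asked which of the main subvarieties are generated by their finite members.

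The decision problem has been settled for particular logics $L$. For \L ukasiewicz logic decidability goes back to Rutledge \cite{Rut}, and monadic MV-algebras have the finite embeddability property \cite{CDS}. For Gödel logic, Caicedo, Metcalfe, Rodríguez and Rogger \cite{CMRR} proved that the one-variable fragment is coNP-complete. Algebraic completeness proofs for both cases are given in \cite{CCDR21}, and general axiomatization results for one-variable fragments are given in \cite{CMT}. We know of no decision procedure in the literature for S5(BL) or for the one-variable fragment of BL$\forall$. A search for finite countermodels does not provide one (Remark \ref{R:fmp}).

In this article we solve both problems, the first one for all finitely axiomatizable $L$ at once. Section 2 collects what we need about BL-chains. In Section 3 we study how the range of the quantifiers sits inside the totally ordered quotients of a monadic BL-algebra. In Section 4 we define lexicographic models and build a monadic BL-algebra from each of them. In Section 5 we show that every counterexample to a quasi-identity can be turned into a lexicographic model with polynomially many entries. This gives the main result, Theorem \ref{T:main}: \emph{for every nontrivial finitely based variety $\V$ of BL-algebras, the equational and quasi-equational theories of the monadic algebras over $\V$ are coNP-complete}. In Section 6 we apply this to S5($L$), and we prove that \emph{the one-variable fragment of {\rm BL}$\forall$ is coNP-complete} (Theorem \ref{T:onevar}). We do not use the completeness theorem of \cite{H10}, nor do we assume that the calculus and the fragment coincide; each is treated with its own class of models. In Section 7 we construct \emph{a finitely based variety of monadic BL-algebras with an undecidable equational theory} (Theorem \ref{T:undec}).

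Some of our tools have precedents. Rounding the values of quantified formulas to a designated set of truth values is the idea behind the semantics of \cite{CMRR}. Amalgamation of the totally ordered quotients is used in \cite{CCDR21,CDS}. Infima that escape through the bottom of a cancellative component occur in the quasi-witnessed models of \cite{CE}. The main new difficulty is that these phenomena interact across the components of a chain, and must be controlled without leaving $\V$.

We assume that the reader knows the basic theory of BL-algebras, MV-algebras and hoops \cite{H98,CDM,BF}.

\section{BL-chains and their components}

In this section we fix notation and show that membership of a chain in a finitely based variety depends on finitely many arithmetical properties of its summands.

We write $\bot,\top$ for the bounds of a BL-algebra and reserve $0$ for groups. An \emph{o-group} is a totally ordered abelian group. Finite products of o-groups, such as $\Z^k$, are always ordered lexicographically. We use the following standard fact.
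\begin{itemize}
\item[(Z)] If a finite system of homogeneous linear equations and strict inequalities with integer coefficients is solvable in some o-group, then it is solvable in $\Z$.
\end{itemize}

Let $G$ be an o-group, and let $u\le 0$ be an element of $G$ or $u=-\infty$. We denote by $\W(G,u)$ the hoop on $\{g\in G:u\le g\le 0\}$ with
\[
g*h=\max(g+h,u),\qquad g\to h=\min(h-g,0),\qquad \top=0 .
\]
Every totally ordered Wajsberg hoop has this form \cite{BF,CDM}. When we represent a given bounded hoop, we take $u$ to generate $G$ as a convex subgroup.

Every nontrivial BL-chain is an ordinal sum of nontrivial totally ordered Wajsberg hoops, the first of which is bounded \cite{AM}. We call these its \emph{summands}. A \emph{component} is a summand with $\top$ removed, and an element said to lie in a summand is understood to be different from $\top$. We write $a\sim b$ if $a$ and $b$ lie in the same component. We write $a\ll b$ if $a\neq\top$ and either $b=\top$ or $b$ lies in a higher component. For a component $j$, the notation $j\ll b$ has the obvious meaning. Put $\delta_c(a)=(a\to c)\to c$. In a chain, for $c\ne\top$,
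\[
\delta_c(a)=\top\ \text{ if } c\ll a,\qquad\qquad \delta_c(a)=a\vee c\sim c\ \text{ otherwise.}
\]
A BL-chain $\B$ splits at $c\neq\top$ as $(\B\low c)\oplus(\B\up c)$, where $B\up c=\{b:c\ll b\}$ and $B\low c$ consists of the remaining elements and $\top$. The \emph{truncation} $\B\to\B\low c$, which sends $B\up c$ to $\top$ and fixes the rest, is a homomorphism.

Let $\W=\W(G,u)$ be bounded and nontrivial. Let $\rho$ be the order-preserving homomorphism into $\mathbb R$, defined on the convex subgroup generated by $u$, with $\rho(u)=-1$. The \emph{rank} of $\W$ is $m$ if the image of $\rho$ is $\frac1m\Z$, and $\infty$ if the image is dense. A \emph{divisor} of $\W$ is an integer $n\ge1$ such that $u\in nG$.

The next lemma is a quantitative form of part of Gispert's classification of universal classes of MV-chains \cite{Gis}. In it and in its corollary, $\W$ and $\W'$ are nontrivial totally ordered Wajsberg hoops. Sentences are in the language of BL-algebras, and those that mention $\bot$ count as false in unbounded hoops.

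\begin{lem}\label{L:exist}
For every existential sentence $\sigma$ there is $N$ with the following property. If $\W'$ satisfies $\sigma$, then so does $\W$, provided that both are unbounded, or that both are bounded, every divisor $n\le N$ of $\W'$ is a divisor of $\W$, and one of the following holds:
\begin{enumerate}[\rm (a)]
\item $\rank\W>N$;
\item $\W$ is infinite and $\rank\W=\rank\W'$.
\end{enumerate}
\end{lem}

\begin{proof}
After distinguishing cases for $\max$, $\min$ and $\neq$, the sentence says of $\W(G,u)$ that one of finitely many homogeneous systems of equations and strict inequalities, in $u$ and some unknowns, is solvable in $G$. In the unbounded case $u$ does not occur, and (Z) gives the result.

In the bounded case, discard the systems that are never solvable and consider one of the others. By the Smith normal form, an invertible integer change of unknowns turns its equations into $d_iz_i=b_iu$ with $d_i>0$ and $\gcd(d_i,b_i)=1$. Let $d$ be the least common multiple of the $d_i$. The system is then solvable if and only if $-u=de$ for some $e\in G$ and certain inequalities $\alpha_i\cdot z+\beta_ie>0$ have a solution $z\in G^l$. By (Z), the open set $P\subseteq\mathbb R^l$ defined by $\alpha_i\cdot z+\beta_i/d>0$ is nonempty. Choose $N$ so that, for each of these systems, $d\le N$ and $P$ contains a cube of side greater than $1/N$.

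Suppose the system is solvable for $\W'=\W(G',u')$. Then $-u'=de'$, and hence $-u=de$ for some $e$. In case (a) there is $z\in G^l$ with $\rho(z)\in P$, and it is a solution.

In case (b) we may assume that the rank is finite. Then $G=\Z\times K$ and $G'=\Z\times K'$ with $K\ne0$, $e=(r,\kappa)$ and $e'=(r,\kappa')$, where $r>0$. Let $(p,y')$ be a solution in $G'$. Then $\alpha_i\cdot p+\beta_ir\ge0$ for all $i$. For those $i$ for which equality holds,
\[
\alpha_i\cdot(ry'-\kappa'p)=r(\alpha_i\cdot y'+\beta_i\kappa')>0 .
\]
By (Z) there is $q\in\Z^l$ with $\alpha_i\cdot q>0$ for these $i$. If $\lambda\in K$ exceeds all the $|\beta_i\kappa|$, then $(p,\lambda q)$ is a solution in $G$.
\end{proof}

Write $\W'\preceq\W$ if every existential sentence true in $\W'$ is true in $\W$. This holds, for instance, if $\W'$ embeds in $\W$.

\begin{cor}\label{C:prec}
We have $\W'\preceq\W$ if both are unbounded. We also have $\W'\preceq\W$ if both are bounded, $\W$ is infinite, every divisor of $\W'$ is a divisor of $\W$, and $\rank\W\in\{\rank\W',\infty\}$.
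\end{cor}

The next lemma provides integer coordinates.

\begin{lem}\label{L:coord}
Let $R$ be a finite subset of an o-group $G$, let $k\ge|R|+2$, and let $F$ be a finite set of integer combinations of $R$. There is an injective group homomorphism $f$ from a subgroup containing $R$ into $\Z^k$ such that:
\begin{enumerate}[$(1)$]
\item $f$ preserves the signs of the elements of $F$, and sends the least positive element of $G$, if there is one, to that of $\Z^k$;
\item if $f(g)\in n\Z^k$, then $g\in nG$.
\end{enumerate}
Given a negative $u\in R\cap F$, we may also require that $\W(\Z^k,f(u))\preceq\W(G,u)$, and that these hoops have the same rank if that of $\W(G,u)$ is finite.
\end{lem}

\begin{proof}
Add to $R$ and $F$ the least positive element $e$, if it exists, and an element with $\rho$-value $1/m$, if the rank $m$ is finite. Let $G_0$ be the subgroup generated by $R$. Intersect $G_0$ with those of the following convex subgroups that are defined: $\Z e$, $\ker\rho$, and the domain of $\rho$. The successive quotients are free, so $G_0$ is their lexicographic product.

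For each nonzero factor $Q$, (Z) gives a homomorphism of $Q$ onto $\Z$ that preserves the signs of the $Q$-coordinates of the elements of $F$. It is the first coordinate of a group isomorphism $Q\to\Z^r$. Concatenate these isomorphisms and add zeros on the left. This gives $(1)$, $(2)$ and the claim on ranks. If $\W(G,u)$ is finite, then $u$ is a multiple of $e$ and the two hoops are isomorphic. Otherwise Corollary \ref{C:prec} applies.
\end{proof}

From now on $\V$ denotes a fixed finitely based variety of BL-algebras.

\begin{lem}\label{L:test}
There are a finite set $\Sigma$ of existential sentences and a number $s$ such that the following hold for BL-chains written as ordinal sums of hoops with nontrivial first terms.
\begin{enumerate}[$(1)$]
\item If $\B_0\oplus\dots\oplus\B_m\in\V$ and, for each $i$, every member of $\Sigma$ true in $\B_i'$ is true in $\B_i$, then $\B'_0\oplus\dots\oplus\B'_m\in\V$.
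\item $\B_0\oplus\dots\oplus\B_m\in\V$ if and only if $\V$ contains every subsum formed by $\B_0$ and at most $s$ other terms.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\V$ be defined by $\tau\approx\top$, where $\tau$ has $s$ subterms. Then $(2)$ is clear. For each partial algebra with at most $s+1$ elements, put in $\Sigma$ the sentence asserting that it embeds. Given an assignment refuting $\tau$ in $\bigoplus\B_i'$, copy into $\B_i$ the partial algebra formed by $\top$ and the values of subterms that lie in $\B'_i$, naming $\bot$ only when $i=0$. Operations between different terms of an ordinal sum depend only on the order of these terms. Hence the copy refutes $\tau$ in $\bigoplus\B_i$.
\end{proof}

\section{The worlds of a monadic BL-algebra}

In this section we study the totally ordered quotients of a monadic BL-algebra. We first describe how each of them extends the range of the quantifiers, and then how one of them forces the existence of others.

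\begin{dfn}[\cite{CCDR17}]
A \emph{monadic BL-algebra} is a BL-algebra with unary operations $\forall,\exists$ that satisfy
\begin{gather*}
\forall x\to x\approx\top,\qquad \forall(x\to\forall y)\approx\exists x\to\forall y,\qquad \forall(\forall x\to y)\approx\forall x\to\forall y,\\
\forall(\exists x\vee y)\approx\exists x\vee\forall y,\qquad \exists(x*x)\approx\exists x*\exists x .
\end{gather*}
We denote by $\MonV$ the variety of monadic BL-algebras whose BL-reduct is in $\V$.
\end{dfn}

We use the following results of \cite[Sections 2 and 3]{CCDR17}. The set $C=\exists A=\forall A$ is a subalgebra, $\exists a$ is the least element of $C$ above $a$, and $\forall a$ is the greatest element of $C$ below $a$. For $c\in C$ we have $\exists(a*c)=\exists a*c$. Congruences correspond to filters closed under $\forall$, and in a subdirectly irreducible algebra $C$ is a chain. Finally, a totally ordered subalgebra $\Cc$ of a BL-algebra $\A$ is the range of a pair of quantifiers if and only if, for all $a\in A$ and $c\in C$:
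\begin{enumerate}[(s1)]
\item $C$ has a greatest element below $a$ and a least element above $a$;
\item if $c\vee a=\top$, then $c=\top$ or $a=\top$;
\item if $a^2\le c$, there is $c'\in C$ with $a\le c'$ and $c'^2\le c$.
\end{enumerate}

For the rest of this section, $\A\in\MonV$ is nontrivial and $\Cc=\exists\A$ is a chain.

\subsection{Witnesses and tight extensions}

A \emph{world} is a prime filter $x$ with $x\cap C=\{\top\}$. We write $\A_x$ for the quotient BL-chain and $a(x)$ for the class of $a$, and we regard $\Cc$ as a subalgebra of $\A_x$. A world $x$ is a \emph{witness} for $\exists a$ if $\exists a$ is the least element of $C$ above $a(x)$. It is an \emph{exact} witness if $a(x)=\exists a$. Witnesses for $\forall a$ are defined dually.

\begin{lem}\label{L:witness}
For every $a\in A$, both $\exists a$ and $\forall a$ have witnesses.
\end{lem}

\begin{proof}
Consider the set $\{(a\to c)\vee c':c,c'\in C,\ c<\exists a,\ c'\ne\top\}$, or $C\setminus\{\top\}$ if $\exists a=\bot$. It is directed upwards and, by (s2), does not contain $\top$. Take a maximal filter $x$ disjoint from it. For any $p,q\in A$, prelinearity shows that $x$ is the intersection of the filters generated by $x\cup\{p\to q\}$ and $x\cup\{q\to p\}$. By directedness one of these is disjoint from the set, so $x$ is prime. Thus $x$ is a world, and $a(x)\not\le c$ for $c<\exists a$. For $\forall a$, use the elements $(c\to a)\vee c'$ with $c>\forall a$.
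\end{proof}

In particular, if $c\in C$ and $a(x)\le c$ at every world, then $\exists a\le c$; and dually for $\forall$.

\begin{dfn}
A BL-chain $\B\ge\Cc$ is a \emph{tight extension} of $\Cc$ if, for all $b\in B$ and $c\in C$:
\begin{enumerate}[(T1)]
\item if $b^n\le c$, there is $h\in C$ with $b\le h$ and $h^n\le c$;
\item if $c\ll b$ and the component of $c$ in $\Cc$ has no greatest element, there is $d\in C$ with $c\ll d\le b$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{L:tight}
Every $\A_x$ is a tight extension of $\Cc$.
\end{lem}

\begin{proof}
We first show that $\exists(a^n)=(\exists a)^n$. Let $c=\exists a$ and $e=c\to a$. Then $a=c*e$, so $c=c*\exists e$. Hence
\[
\exists(a^n)=c^n*\exists(e^n)\ge c^n*\exists(e^{2^n})=c^n*(\exists e)^{2^n}=c^n,
\]
and the other inequality is clear.

Now let $b=a(x)$. For (T1), put $a'=a\wedge(a^{n-1}\to c)$. Then $a'^n\le c$ and $a'(x)=b$, so $h=\exists a'$ works. For (T2), put $a'=\delta_c(a)\to(a\vee c)$. At any world $y$, the value $a'(y)$ is $a(y)$ if $c\ll a(y)$, and is $\top$ otherwise. So $d=\forall a'$ is an upper bound of the component of $c$ in $\Cc$. Therefore $c\ll d\le a'(x)=b$.
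\end{proof}

Let $\B$ be a tight extension of $\Cc$. Each summand $\W(H,u)$ of $\Cc$ lies in a summand $\W(G,u')$ of $\B$, and different summands lie in different summands. We may regard $H$ as a subgroup of $G$. If $u$ is finite, then $u'=u$; otherwise $u'$ is below all of $H$. Call $g\in G$ \emph{infinitesimal} if $|g|$ is smaller than every positive element of $H$.

\begin{lem}\label{L:groups}
In this situation:
\begin{enumerate}[$(1)$]
\item If $H$ has a least positive element, it is the least positive element of $G$.
\item The infinitesimals form a convex subgroup $K$, and $G/H$ and $G/(H\oplus K)$ are torsion-free.
\item If $\W(H,u)$ is bounded and has finite rank, then $\W(G,u)$ has the same rank.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the convex hull of $H$. We claim that
\begin{equation}\label{E:star}
\text{if $g\in L$, $b\in H$ and $ng\le b$, then there is $h\in H$ with $g\le h$ and $nh\le b$.}
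\end{equation}
We may replace $(g,b)$ by $(g-h_0,b-nh_0)$ for any $h_0\in H$, so we may assume that $u\le g\le0$. If $b\ge0$, take $h=0$. If $u\le b<0$, use (T1); the element $h$ it provides lies in the component of $b$. If $b<u$, the previous case gives $h_0\in H$ with $g\le h_0$ and $nh_0\le u$. Replacing $(g,b)$ as above keeps $g$ in $[u,0]$ and raises $b$ by at least $|u|$. After finitely many such steps $b\ge u$, which proves \eqref{E:star}.

$(1)$ Let $e$ be the least positive element of $H$ and suppose $0<g<e$. Replacing $g$ by $e-g$ if necessary, we have $2g\le e$. Then \eqref{E:star} gives $h\in H$ with $0<2h\le e$, which is impossible.

$(2)$ If $H$ has a least positive element, then $K=0$ by $(1)$. Otherwise each positive $h\in H$ is above $2h'$ for some positive $h'\in H$, so $K$ is a convex subgroup. Suppose $ng=b+\kappa$ with $b\in H$ and $\kappa\in K$. Then $g\in L$, and after changing signs we may assume $\kappa\le0$. By \eqref{E:star} there is $h\in H$ with $b+\kappa\le nh\le b$. Hence $nh=b$ and $n(g-h)=\kappa$. So $g\in H\oplus K$, and $g\in H$ if $\kappa=0$.

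$(3)$ Rescale $\rho$ so that $\rho(H)=\Z$, and take $h_1\in H$ with $\rho(h_1)=1$. If $\rho(G)\neq\Z$, there is $g$ with $0<\rho(g)<1$. For large $n$ we have $ng\le(n-1)h_1$. Then \eqref{E:star} gives $h\in H$ with $0<\rho(h)<1$, a contradiction.
\end{proof}

\begin{obs}\label{R:fmp}
Monadic BL-algebras are not generated by their finite members. Let $\A$ be finite, let $c=\exists a$, and let $x$ be a witness. By Lemma \ref{L:groups}$(1)$, either $a(x)=c$ or $a(x)\ll c$, and in the second case $c^2=c$. So every finite monadic BL-algebra satisfies
\[
\exists(\exists p\to p)\vee(\exists p\to(\exists p)^2)\approx\top .
\]
This identity fails in the algebra of all sequences in $[0,1]_{\text{\L}}\oplus\mathbf 2$, with infimum and supremum as quantifiers. It suffices to let $p$ increase strictly to $\frac12$.
\end{obs}

\subsection{Changing the upper part of a world}

Let $c\in C\setminus\{\top\}$ and $R\subseteq A$. Two worlds $x,y$ \emph{agree on $R$ at $c$} if, for every $r\in R$, we have $c\ll r(x)$ if and only if $c\ll r(y)$.

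Let $\Phi$ be a finite set of terms closed under subterms. A term is \emph{quantified} if it begins with $\forall$ or $\exists$. A \emph{local valuation} in a BL-chain is a map on $\Phi$ that respects the BL-operations and constants, quantified terms being treated as variables. The next lemma joins the lower part of one world to the upper part of another.

\begin{lem}\label{L:splice}
Let $h$ be a valuation in $\A$, let $x$ be a world and let $c\in C\setminus\{\top\}$. There is a finite set $R\supseteq h(\Phi)$ with the following property. If $y$ agrees with $x$ on $R$ at $c$, then $(\A_x\low c)\oplus(\A_y\up c)$ belongs to $\V$ and is a tight extension of $\Cc$, and
\[
w(\psi)=\begin{cases}h(\psi)(y)&\text{if }c\ll h(\psi)(x),\\ h(\psi)(x)&\text{otherwise}\end{cases}
\]
defines a local valuation in it.
\end{lem}

\begin{proof}
For each $\sigma\in\Sigma$ true in $\A_x\low c$, choose a tuple $\bar a$ in $A$ such that the truncation of $\bar a(x)$ satisfies the matrix of $\sigma$. For each equation $s\approx t$ occurring in $\sigma$, put $s(\bar a)\leftrightarrow t(\bar a)$ in $R$. The truncation of $\bar a(y)$ satisfies this equation exactly when $c\ll(s(\bar a)\leftrightarrow t(\bar a))(y)$. Hence $\A_y\low c$ satisfies $\sigma$. Since $\A_y\in\V$, Lemma \ref{L:test} shows that the new chain is in $\V$.

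Conditions (T1) and (T2) for $b$ are inherited from $\A_x$ or $\A_y$, according to the part in which $b$ lies. It remains to check $w$. An operation with two upper arguments is computed at $y$. An operation with two lower arguments gives either a lower element at $x$, or $\top$ at both $x$ and $y$. An operation with one argument of each kind returns one of its arguments or $\top$, in the same way in all three chains.
\end{proof}

\begin{lem}\label{L:raise}
Let $x$ be a world, $R\subseteq A$ finite, $c\in C$ and $a\in A$ with $c\ll a(x)$. There are a world $y$ that agrees with $x$ on $R$ at $c$, and $c'\in C$ with $c\ll c'$, such that:
\begin{enumerate}[$(1)$]
\item $c''<a(y)$ for every $c''\in C$ with $c''<c'$;
\item neither $c'\ll a(x)$ nor $c'\ll a(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a(x)=\top$, take $y=x$ and $c'=\top$. If there is $c'\in C$ with $c'\sim a(x)$ and $c'\le a(x)$, take this $c'$ and $y=x$. Assume that neither case holds.

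Then there is $d\in C$ such that $d\ll a(x)$ and $d$ is an upper bound of the component of $c$ in $\A_x$. Indeed, if the component of $c$ in $\Cc$ has a greatest element, this element works by Lemma \ref{L:groups}$(1)$. Otherwise (T2) gives $c\ll d\le a(x)$, and $d\ll a(x)$ by our assumption. Put
\[
e=\bigwedge_{r\in R,\ c\ll r(x)}\delta_c(r)\ \wedge\bigwedge_{r\in R,\ c\not\ll r(x)}(\delta_c(r)\to d).
\]
Then $e(x)=\top$, and every world $z$ with $d\ll e(z)$ agrees with $x$ on $R$ at $c$.

Let $a'=\delta_d(e)\wedge a$ and $c'=\exists a'$, so that $a(x)=a'(x)\le c'$. Let $z$ be a witness for $\exists a'$. If $d\ll a'(z)$, then $d\ll e(z)$ and $a'(z)=a(z)$, and we take $y=z$. Otherwise $a'(z)<a(x)$, in the sense that every element of $C$ below $a'(z)$ is below $a(x)$. Then $x$ is also a witness, and we take $y=x$.
\end{proof}

Let $J$ be a finite set of components of $\Cc$, and let $j\in J$ be unbounded. An element $b$ of a chain extending $\Cc$ is \emph{stranded under $j$} if $b$ is below every element of $j$, and $i\ll b$ for every $i\in J$ with $i<j$. Such an element has no least upper bound in $\bigcup J$. The following lemma supplies worlds in which stranded values have been raised. It is the step that keeps our models of polynomial size.

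\begin{lem}\label{L:sweep}
Let $S\subseteq A$ have at most $n$ elements, and let $J_0$ be a finite set of components of $\Cc$. Let $T$ be a finite set of pairs $t=(x,c)$, where $x$ is a world, $c\in\bigcup J_0$, and $U_t=\{a\in S:c\ll a(x)\}$ is nonempty. For each $t$ let $R_t\supseteq S$ be finite. Then there are a set of components $J\supseteq J_0$ with $|J|\le|J_0|+n|T|$ and, for each $t=(x,c)$, a world $y_t$ that agrees with $x$ on $R_t$ at $c$, such that for every unbounded $j\in J$:
\begin{enumerate}[$(1)$]
\item no $a(y_t)$ with $a\in U_t$ is stranded under $j$;
\item if $\min\{a(x):a\in U_t\}$ is stranded under $j$, then every $a(y_t)$ with $a\in U_t$ is above some element of $j$.
\end{enumerate}
\end{lem}

\begin{proof}
We enlarge $J$ step by step, starting from $J_0$. Each $t$ has a \emph{state} $(y,c,R)$ with $S\subseteq R$, initially $(x,c,R_t)$. For a state put $U=\{a\in S:c\ll a(y)\}$. As long as $t$ is unfinished, Lemma \ref{L:raise} applied to $\bigwedge U$ assigns a pair $(y',c')$ to its current state. This pair is kept until $t$ is treated.

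At each step we treat an unfinished $t$ whose $c'$ is least. If $c'=\top$, then $t$ is finished, with $y_t=y'$. Otherwise we add the component of $c'$ to $J$. We then choose $c''<c'$ in $C$ above some element of every unbounded member of $J$ that is not higher than the component of $c'$. The new state of $t$ is $(y',c',R')$, where
\[
R'=S\cup\{\delta_c(r):r\in R\}\cup\{c''\to\textstyle\bigwedge U\}.
\]
By Lemma \ref{L:raise}$(2)$, the new set $U$ is strictly smaller than the old one. If it is empty, $t$ is finished, with $y_t=y'$. Thus there are at most $n|T|$ steps. The next pair of $t$ has its second term above $c'$, so the elements $c'$ treated in successive steps do not decrease.

A world that agrees with $y'$ on $R'$ at $c'$ agrees with $y'$, and hence with $y$, on $R$ at $c$. It follows that $y_t$ agrees with $y$ on $R$ at $c$ for every state $(y,c,R)$ through which $t$ has passed. Consider a step that treats $t$, with $c'\ne\top$. Since $c''<(\bigwedge U)(y')$, agreement on $c''\to\bigwedge U$ gives $c''\le(\bigwedge U)(y_t)$. No component below that of $c'$ is added later. Hence, for the final $J$:
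\begin{itemize}
\item[$(\ast)$] if $j\in J$ is unbounded and not higher than the component of $c'$, then every $a(y_t)$ with $a\in U$ is above some element of $j$.
\end{itemize}
If $c'=\top$, the conclusion of $(\ast)$ holds for all $j$, by Lemma \ref{L:raise}$(1)$.

To prove $(1)$, suppose that $a(y_t)$ is stranded under $j$, and consider the last step treating $t$ in which $a\in U$. By the previous sentence $c'\neq\top$. Then $c'\ll a(y_t)$ fails, and the component of $c'$ is in $J$. So $j$ is not higher than this component, contradicting $(\ast)$. To prove $(2)$, consider the first step that treats $t$. By Lemma \ref{L:raise}$(2)$, $c'\ll(\bigwedge U_t)(x)$ fails. So either $c'=\top$ or $j$ is not higher than the component of $c'$, and $(\ast)$ applies.
\end{proof}

\section{Building monadic BL-algebras from lexicographic models}

In this section we define the finite objects that will serve as countermodels, and we show that each of them describes a monadic BL-algebra.

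\begin{dfn}
A \emph{frame} consists of an integer $k\ge1$, a finite nonempty set $X$, a finite chain $I$, subsets $J_\infty\subseteq J\subseteq I$ with $\min I\in J$, and BL-chains
\[
\mathbf Q=\bigoplus_{j\in J}\W(Z,u_j),\qquad \B_x=\bigoplus_{i\in I}\W(G_i,u_{x,i})\quad(x\in X).
\]
Here $Z=0\times\Z^k\times0$, and $G_i$ is $\Z^k\times\Z^k\times\Z^k$ for $i\in J_\infty$ and $\Z^k\times\Z^k\times0$ otherwise. For $j\in J$ we require that $u_j\neq0$, that $u_{x,j}=u_j$ if $u_j$ is finite, and that $u_{x,j}$ is below all of $Z$ if $u_j=-\infty$. Thus $\mathbf Q$ is a subalgebra of every $\B_x$. For $i\notin J$ we allow $u_{x,i}=0$. The frame is \emph{over $\V$} if every $\B_x$ is in $\V$.
\end{dfn}

We call the three parts of an element of $G_i$ its \emph{coordinates}, and the integers in them its \emph{entries}. An element of $B_x$ is \emph{inner} if it is $\top$, or it lies in a summand $j\in J$ and has first coordinate $0$. Any other element, lying in summand $i$, is said to be in \emph{gap $j$}, where $j$ is the greatest member of $J$ smaller than $i$.

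For $j\in J$, let $j^+$ be its successor in $J$, if any. Let $m_j$ be the greatest element of component $j$ of $\mathbf Q$. Let $d_j$ be the least element of $Q$ above this component, if it exists; it is $u_{j^+}$, or $\top$ when $j=\max J$. Gap $j$ is \emph{open} if $d_j$ does not exist, that is, if $u_{j^+}=-\infty$. Two elements are \emph{close} if they are equal, or lie in the same component and differ only in the third coordinate.

\begin{dfn}
A \emph{lexicographic model} for $\Phi$ is a frame with local valuations $v_x\colon\Phi\to B_x$ such that, for each quantified $\nu\in\Phi$, all the $v_x(\nu)$ are the same element $v(\nu)\in Q$, and the following conditions hold.
\begin{enumerate}[(L1)]
\item If $j\in J_\infty$, then $d_j$ exists and gap $j$ is empty in every $\B_x$.
\item If an open gap $j$ contains a value of $v_x$, there is $y\in X$ such that gap $j$ contains no value of $v_y$, $u_{y,i}=u_{x,i}$ for $i\le j$, and $v_y(\psi)=v_x(\psi)$ whenever one of the two lies in a summand $i\le j$.
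\item If $\forall\psi\in\Phi$ and $c=v(\forall\psi)$, then $c\le v_x(\psi)$ for all $x$. Moreover, for some $x$, either $v_x(\psi)$ is close to $c$, or $c=m_j$ and $v_x(\psi)$ is in gap $j$.
\item If $\exists\psi\in\Phi$ and $c=v(\exists\psi)$, then $v_x(\psi)\le c$ for all $x$. Moreover, for some $x$, either $v_x(\psi)$ is close to $c$, or $c=d_j$ and $v_x(\psi)$ is in gap $j$, or $c=d_j$ and $v_x(\psi)$ lies in summand $j$ and has its first two coordinates equal to $0$.
\end{enumerate}
\end{dfn}

A third coordinate stands for a quantity that tends to zero along a sequence of worlds. Values in gaps are rounded by the quantifiers. A value in an open gap cannot be rounded upwards, and (L2) ensures that this is never needed.

\begin{thm}\label{T:sound}
For every lexicographic model for $\Phi$ over $\V$ there are $\A\in\MonV$, containing $\mathbf Q$, and a valuation $h$ in $\A$ such that $h(\nu)=v(\nu)$ for every quantified $\nu\in\Phi$.
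\end{thm}

\begin{proof}
Let $E$ be the group of finitely supported sequences in $\Z^k$, ordered by the first nonzero term. Let $\varepsilon_n\colon\Z^k\to E$ be the $n$-th inclusion. Note that $|\varepsilon_n\kappa|$ is eventually smaller than any given positive element of $E$.

For $j\in J_\infty$, replace the third factor of $G_j$ by $E$ and put $\iota_n(t,g,\kappa)=(t,g,\varepsilon_n\kappa)$. On the other groups let $\iota_n$ be the identity. Let $\B_{x,n}$ be the ordinal sum with these groups and with bounds $\iota_nu_{x,i}$. Then $\iota_n$ embeds $\B_x$ in $\B_{x,n}$ and fixes $Q$. A bounded summand that has been modified was infinite, and it keeps its rank and its divisors. So $\B_{x,n}\in\V$ by Corollary \ref{C:prec} and Lemma \ref{L:test}.

Define inner elements and gaps in $\B_{x,n}$ as before. The inner elements form a subalgebra $\Cc$ that does not depend on $(x,n)$. Let $\A$ be the BL-subalgebra of $\prod_{x\in X,\,n\in\N}\B_{x,n}$ generated by the constant maps with values in $C$ and by the elements
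\[
\hat\psi(x,n)=\iota_nv_x(\psi)\qquad(\psi\in\Phi).
\]
We check (s1)--(s3) for $\Cc\le\A$. Condition (s2) holds because the factors are chains.

Fix $a\in A$, and take $n_0$ beyond the supports of the constants used to generate $a$. For $n,n'\ge n_0$, moving the $n$-th term of a sequence to place $n'$ is an isomorphism between the subgroups of $E$ supported in $[0,n_0)\cup\{n\}$ and in $[0,n_0)\cup\{n'\}$. It preserves the order, fixes the constants and carries $\iota_n$ to $\iota_{n'}$. Hence, for each $x$, the tail $(a(x,n))_{n\ge n_0}$ is either constant, or lies in one summand $j\in J_\infty$ and has the form $(t,g,e+\varepsilon_n\kappa)$ with $\kappa\ne0$. So the values of $a$ fall into finitely many \emph{pieces}, each of one of the following kinds.
\begin{itemize}
\item A single inner element.
\item A strictly monotone sequence $(0,g,e+\varepsilon_n\kappa)$ in a summand $j\in J_\infty$. Its infimum and supremum in $\Cc$ are its first term and $(0,g,e)$, in some order. The only exception is $(0,g,e)=0$. Then the sequence is cofinal in the component and its supremum is $d_j$, which exists by (L1).
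\item A subset of a gap $j$. By (L1), $j\notin J_\infty$, so its greatest lower bound in $C$ is $m_j$. Its least upper bound in $C$ is $d_j$, unless the gap is open.
\end{itemize}
Thus $C$ has a greatest element below $a$.

Suppose that $a(x,n)$ is in an open gap $j$. The elements outside gap $j$ form a subalgebra containing $C$, so this gap contains a value of $v_x$. Take $y$ as in (L2). The generators of $\A$ have the same truncations at $m_j$ in the places $(x,n)$ and $(y,n)$, and hence so does $a$. Therefore $a(y,n)$ is above summand $j$. It is not in gap $j$, because no generator is in that gap at $(y,n)$. So $a(y,n)$ is above gap $j$. If it lies in a higher open gap, we repeat the argument. This shows that the pieces in open gaps may be discarded when computing the upper bounds of $a$ in $C$. Hence (s1) holds, and the least upper bound $c'$ of $a$ is that of one of the remaining pieces.

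Let $a^2\le c\in C$. If that piece consists of inner elements, then $c'^2$ is the supremum of their squares, because $*$ preserves existing joins and $C$ is a chain. So $c'^2\le c$. If the piece lies in gap $j$, then so do the squares of its elements, and $c\ge d_j=c'$. This proves (s3), and $\A$ becomes a member of $\MonV$.

By (L3), (L4) and the list above, $\forall\hat\psi=v(\forall\psi)$ whenever $\forall\psi\in\Phi$, and likewise for $\exists$. So the valuation $h(p)=\hat p$ satisfies $h(\psi)=\hat\psi$ for all $\psi\in\Phi$.
\end{proof}

\section{Completeness and complexity}

We now prove the converse of Theorem \ref{T:sound}, with a polynomial bound, and derive the main result.

\begin{thm}\label{T:complete}
Let $\A\in\MonV$ be nontrivial, with $\Cc=\exists\A$ a chain, and let $h$ be a valuation in $\A$. Let $\Phi$ have $n$ elements and contain a quantified term. There is a lexicographic model for $\Phi$ over $\V$, with $|X|$, $|I|$ and $k$ in $O(n^3)$, such that $v(\nu)=\top$ if and only if $h(\nu)=\top$, for every quantified $\nu\in\Phi$.
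\end{thm}

\begin{proof}
\emph{Step 1: the worlds.} Let $S=h(\Phi)$. For each quantified term in $\Phi$ choose a witness, exact if possible. Let $X_0$ be the set of these worlds. For each $x\in X_0$ and each nonempty set of the form $\{a\in S:c\ll a(x)\}$ with $c\in C$, choose one $c$ that defines it, and put $(x,c)$ in $T$. Then $|T|\le n^2$. For $t\in T$ take $R_t$ from Lemma \ref{L:splice}.

Let $J_0$ consist of the components of $\Cc$ that contain one of the following: $\bot$; the second term of a pair in $T$; a value $h(\nu)$ with $\nu\in\Phi$ quantified; the least $d\in C$ with $h(\nu)\ll d$, for such a $\nu$, when it exists. Lemma \ref{L:sweep} gives a set $J$ of size $O(n^3)$ and worlds $y_t$.

Let $X=X_0\cup T$. For $x\in X_0$ put $w_x(\psi)=h(\psi)(x)$. For $t=(x,c)$ let $\A_t=(\A_x\low c)\oplus(\A_{y_t}\up c)$, with the local valuation $w_t$ of Lemma \ref{L:splice}. Thus each $z\in X$ has a tight extension $\A_z\in\V$ of $\Cc$ and a local valuation $w_z$. We have $w_z(\nu)=h(\nu)$ for quantified $\nu$, and $\forall h(\psi)\le w_z(\psi)\le\exists h(\psi)$ for all $\psi$. The summands in the lower part of $\A_t$ are identified with those of $\A_x$. All other summands of different chains $\A_z$ are regarded as distinct.

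\smallskip
\emph{Step 2: the index sets.} Call a summand of $\A_z$ \emph{used} if a value of $w_z$ lies in it. Let $I$ consist of $J$ and of the used summands that contain no member of $J$. Order $I$ linearly, extending the order of the summands of each $\A_z$. This is possible because each $\A_t$ was formed by cutting at a member of $J$.

Let $J_\infty$ be the set of those $j\in J$ that have no greatest element and for which there is a least $d\in C$ with $j\ll d$, this $d$ being $\top$ or in a member of $J$. For such a $j$, (T2) shows that no $\A_z$ has an element $b$ with $j\ll b<d$. This will give (L1).

\smallskip
\emph{Step 3: amalgamation.} Fix $j\in J$, and let $\W(H,u)$ be the corresponding summand of $\Cc$. Let $\W(G_\alpha,u_\alpha)$ range over the used summands that contain $j$. Let $K_\alpha$ be the group of infinitesimals of $G_\alpha$ if $j\in J_\infty$, and $0$ otherwise. Replace $G_\alpha$ by the subgroup generated by $H\oplus K_\alpha$, the values that lie in this summand, and $u_\alpha$ if it is finite. By Lemma \ref{L:groups}$(2)$, $G_\alpha/(H\oplus K_\alpha)$ is now free of finite rank. Hence there is a lexicographic decomposition
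\[
G_\alpha=T_\alpha\times M_\alpha\times K_\alpha,\qquad M_\alpha=H\oplus F_\alpha\ \text{ as groups},
\]
in which $M_\alpha\times K_\alpha$ is the convex hull of $H$.

Put $M=H\oplus\bigoplus_\alpha F_\alpha$. We order $M$ so that each $M_\alpha$ keeps its order, and so that the least positive element $e$ of $H$, if any, remains least. Put $e=0$ if there is no such element. By Lemma \ref{L:groups}$(1)$, $\Z e$ is convex in each $M_\alpha$. Since o-groups have the amalgamation property \cite{Pie}, the groups $M_\alpha/\Z e$ embed over $H/\Z e$ in a single o-group. These embeddings induce a group homomorphism $\pi$ on $M$. As $\ker\pi/\Z e$ is torsion-free, $\ker\pi$ has a total order in which $\Z e$ is convex and keeps its order. Order $M$ first by $\pi$ and then by this order of $\ker\pi$.

Suppose that $u$ is finite. Then all the $T_\alpha$ are $0$, and $u$ has the same divisors in $M$ as in its direct summand $H$. If $\W(H,u)$ has finite rank, then $\W(M,u)$ has the same rank, by Lemma \ref{L:groups}$(3)$ and because $H$ and the $M_\alpha$ generate $M$. If $\W(H,u)$ is finite, then $M=H=\Z e$ and $j\notin J_\infty$.

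\smallskip
\emph{Step 4: coordinates.} In a used summand with bound $u_\alpha$, call the following elements \emph{relevant}: $g$, $g-g'$ and, if $u_\alpha$ is finite, $u_\alpha$, $g-u_\alpha$ and $g+g'-u_\alpha$. Here $g,g'$ range over the values that lie in the summand. An injective homomorphism that preserves their signs preserves the order and the operations among these values. Take $k=(n+1)|X|+3$.

To a used summand in $I\setminus J$ we apply Lemma \ref{L:coord} directly, identifying $\Z^k$ with $Z$. The new summand is $\preceq$ the old one. In the chains that do not have this summand we take it to be trivial.

For $j\in J$ we apply Lemma \ref{L:coord} once to $M$, and separately to each $T_\alpha$ and $K_\alpha$, preserving the signs of the coordinates of all relevant elements. We use the last assertion of that lemma for $u\in M$ if $u$ is finite, and for the $T_\alpha$-coordinate of $u_\alpha$ if only $u_\alpha$ is finite. The product of the three maps sends the values in the summand $\alpha$, and its bound, into $G_j$. This defines $u_{z,j}$ for the chains $\A_z$ that have this summand. Let $u_j\in Z$ be the image of $u$, or $-\infty$ if $u=-\infty$. If the summand of $\A_z$ that contains $j$ is not used, put $u_{z,j}=u_j$.

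In every case $\W(G_j,u_{z,j})$ is $\preceq$ the corresponding summand of $\A_z$. If $u$ is finite, it is $\preceq\W(H,u)$, by the end of Step 3 and Corollary \ref{C:prec}; when $\W(H,u)$ is finite the two are isomorphic. If $u_{z,j}=-\infty$, it is $\preceq\W(H,u)$ because both are unbounded. If only $u_\alpha$ is finite, then $\W(G_\alpha,u_\alpha)$ is infinite and its rank is determined by $T_\alpha$, so Corollary \ref{C:prec} applies again.

By Lemma \ref{L:test} we have obtained a frame over $\V$. Let $v_z$ be the image of $w_z$. It is a local valuation, it takes the value $\top$ exactly where $w_z$ does, and the inequalities in (L3) and (L4) hold. The values of quantified terms are in $Q$ and do not depend on $z$, since a single map was used on $M$.

\smallskip
\emph{Step 5: condition} (L2). A value of $v_z$ is in an open gap $j$ exactly when the corresponding value of $w_z$ is stranded under $j^+$.

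Suppose this happens for $z=x\in X_0$. Take $t=(x,c)\in T$ with $U_t=\{a\in S:j\ll a(x)\}$. The least value of $U_t$ at $x$ is stranded under $j^+$. By Lemma \ref{L:sweep}$(2)$, the values of $v_t$ that come from $U_t$ are above gap $j$. The remaining values are those of $v_x$ in summands $i\le j$. So $\A_x$ and $\A_t$ have the same used summands up to $j$, and $y=t$ works.

Suppose it happens for $z=(x,c)\in T$. By Lemma \ref{L:sweep}$(1)$ the stranded value belongs to $A_x\low c$. Hence $c$ is above $j$, and $z$ and $x$ have the same summands and values up to $j$. So the $y$ found for $x$ also works for $z$.

\smallskip
\emph{Step 6: conditions} (L3) \emph{and} (L4). Let $a=h(\psi)$, let $c$ be $\forall a$ or $\exists a$, let $x$ be the chosen witness, and let $b=a(x)$. If $b=c$ there is nothing to prove. Otherwise $a(y)\ne c$ at every world $y$.

Suppose $b\sim c$, and let $j$ be the component of $c$. As $x$ is a witness, $b-c$ is a nonzero infinitesimal. By Lemma \ref{L:groups}$(1)$, $j$ has no greatest element. Let $e=a\to c$ in the case of $\forall$, and $e=c\to a$ in the case of $\exists$. Then $c\ll e(y)$ holds at no world $y$, while $e(x)$ is above all of $j$. So $\exists e$ is the least $d\in C$ with $j\ll d$. By the choice of $J_0$ we get $j\in J_\infty$, and the images of $b$ and $c$ are close.

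Suppose $c=\forall a\ll b$. Then $c$ is the greatest element of its component $j$, so its image is $m_j$. Also $b$ is below every element of $C$ that is above $j$, so its image is in gap $j$.

Finally suppose $b\ll c=\exists a$. Then $b<c^2$, so $c$ is idempotent. Hence the image of $c$ is $d_j$, where $j$ is the last member of $J$ below $c$. If $j\ll b$, the image of $b$ is in gap $j$. Otherwise $b$ lies in the summand containing $j$ and is above all of $j$, so it is a nonzero infinitesimal. Then $j$ has no greatest element, and $c$ is the least element of $C$ above $j$. Thus $j\in J_\infty$, and the first two coordinates of the image of $b$ are $0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{T:main}
Let $\V$ be a nontrivial finitely based variety of BL-algebras. The equational theory and the quasi-equational theory of $\MonV$ are coNP-complete. In particular, this holds for the variety of all monadic BL-algebras.
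\end{thm}

\begin{proof}
Every quasi-identity can be rewritten, in polynomial time, as $\forall\gamma\approx\top\Rightarrow\forall\varphi\approx\top$. Let $\Phi$ be the set of subterms of $\forall\gamma$ and $\forall\varphi$. If the quasi-identity fails in $\MonV$, it fails in a subdirectly irreducible member. By Theorems \ref{T:sound} and \ref{T:complete}, it therefore fails if and only if there is a lexicographic model over $\V$ with $v(\forall\gamma)=\top\ne v(\forall\varphi)$ and with $|X|$, $|I|$, $k$ polynomially bounded. We show that this condition is in NP.

Fix $N$ as in Lemma \ref{L:exist} for all the sentences in $\Sigma$. The \emph{profile} of a summand records whether it is trivial, unbounded, or bounded and nontrivial. In the last case it also records whether the summand is finite, its divisors up to $N$, and the minimum of its rank and $N+1$. There are finitely many profiles, and summands with the same profile satisfy the same members of $\Sigma$. By Lemma \ref{L:test}, whether $\B_x\in\V$ can be decided in polynomial time from the profiles of its summands, using a fixed finite table.

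Guess $k$, $X$, $I$, $J$, $J_\infty$, the profile of every summand, and the summand in which each $v_x(\psi)\neq\top$ lies. Check that the frame is over $\V$. What remains unknown is a polynomial number of integer entries. The rank of $\W(G_i,u)$ is the absolute value of the first nonzero entry of $u$. The hoop is finite exactly when $u$ is a multiple of the least positive element of $G_i$. Its divisors are the common divisors of the entries of $u$. Hence the profiles, the equations of local valuations, and (L1)--(L4) are all expressed by an existential sentence of $\langle\Z,+,<,0,1\rangle$ of polynomial size. The truth of such sentences is in NP, because a solvable system of integer linear inequalities has a solution of polynomial length \cite{GS}.

For hardness, take a Boolean formula in conjunctive normal form, and let $\tau$ be obtained by squaring each literal. In a BL-chain one of $p^2$ and $(\neg p)^2$ is $\bot$, since $p\le\neg p$ or $\neg p\le p$. So if $\tau\neq\bot$ under some assignment in a chain, then declaring $p$ true when $p^2\neq\bot$ satisfies the formula. Since $\MonV$ contains the two-element algebra, the formula is unsatisfiable if and only if $\MonV$ satisfies $\tau\approx\bot$.
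\end{proof}

\section{Hájek's modal and monadic fuzzy logics}

In this section we apply the previous results to Hájek's calculi, and then adapt the method to the predicate logic BL$\forall$. We identify modal formulas with terms, reading $\square,\lozenge$ as $\forall,\exists$. We also identify them with one-variable first-order formulas, reading each variable $p$ as an atom $P(x)$.

\subsection{The calculi S5($L$)}

Let $L$ be an axiomatic extension of BL. The calculus S5($L$) has the axioms of $L$, modus ponens, the rule $\varphi\vdash\square\varphi$, and the axioms
\begin{gather*}
\square\varphi\to\varphi,\qquad\varphi\to\lozenge\varphi,\qquad\lozenge(\varphi*\varphi)\leftrightarrow\lozenge\varphi*\lozenge\varphi,\\
\square(\nu\to\varphi)\to(\nu\to\square\varphi),\qquad\square(\varphi\to\nu)\to(\lozenge\varphi\to\nu),\qquad\square(\nu\vee\varphi)\to(\nu\vee\square\varphi),
\end{gather*}
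where $\nu$ is a propositional combination of formulas beginning with $\square$ or $\lozenge$. From $\varphi\to\psi$ one derives $\square\varphi\to\square\psi$ and $\lozenge\varphi\to\lozenge\psi$. The converses of the last three axioms follow by necessitation and the first of them. So the Lindenbaum--Tarski construction shows that $\MonV$ is the equivalent algebraic semantics of S5($L$), where $\V$ is the variety of $L$ (cf.\ \cite[Section 4]{CCDR17}). Theorem \ref{T:main} gives the following.

\begin{cor}
Let $L$ be a consistent extension of {\rm BL} by finitely many axioms. Then theoremhood and derivability from finite sets in {\rm S5}$(L)$ are coNP-complete.
\end{cor}

\subsection{The one-variable fragment of BL$\forall$}

A \emph{Kripke model} consists of a nonempty set $Y$, a BL-chain $\Cc$, and a map $Y\to C$ for each variable. The modalities are interpreted as infimum and supremum over $Y$. The model is \emph{safe} if these exist for every modal formula. By \cite[Chapter 5]{H98}, BL$\forall$ is sound and strongly complete for the structures over BL-chains in which \emph{all} first-order formulas have values. We shall see that the two notions of safety give the same finite one-variable consequences.

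\begin{dfn}
A \emph{uniform model} is defined like a lexicographic model, with (L2) replaced by the following condition:
\begin{itemize}
\item[(U)] All the $\B_x$ are the same chain $\B$, and $u_{x,j}=u_j$ for $j\in J$. If a value that is not inner lies in summand $j^+$, then $\B$ has no nontrivial summand between $j$ and $j^+$.
\end{itemize}
\end{dfn}

\begin{lem}\label{L:toUniform}
For every safe Kripke model over a nontrivial chain there is a uniform model for $\Phi$, with $|X|$, $|I|$, $k$ polynomial in $|\Phi|$, in which the same quantified terms of $\Phi$ have value $\top$.
\end{lem}

\begin{proof}
Consider the two-sorted structure formed by $Y$, $\Cc$ and the maps $Y\to C$ defined by the terms in $\Phi$. In a sufficiently saturated elementary extension, with chain $\Cc^*$, every quantified term of $\Phi$ has a witness relative to $C$. Choose one for each term, taking an exact witness in $Y$ if possible. These points form $X$, and they give local valuations in $\Cc^*$. By elementarity, a component of $\Cc$ has a least or greatest element exactly when the component of $\Cc^*$ containing it does, and it is the same element. Also, no component of $\Cc^*$ lies between adjacent components of $\Cc$, or above a last one.

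Let $J$ consist of the components of $\Cc$ that contain $\bot$ or the value of a quantified term, together with their immediate successors when these exist. Define $I$ and $J_\infty$ as in Step 2 of Theorem \ref{T:complete}, for the single chain $\Cc^*$. Then (L1) follows from elementarity.

For $j\in J$, let $H\le G$ be the groups of the corresponding summands of $\Cc$ and $\Cc^*$. Let $L$ be the convex hull of $H$ if $j$ is the immediate successor in $\Cc$ of a member of $J$, and let $L=G$ otherwise. If $j\notin J_\infty$, put $K=0$ and $M=L$. If $j\in J_\infty$, let $K$ be the convex subgroup of infinitesimals, pass to divisible hulls, and choose a complement $M\supseteq H$ of $K$ in $L$. In both cases, the subgroup generated by $L$ and the finitely many values is a lexicographic product $T\times M\times K$. Apply Lemma \ref{L:coord} to these factors and to the summands in $I\setminus J$, as in Step 4. The choice of $L$ gives (U).

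Conditions (L3) and (L4) are verified as in Step 6, with three changes. First, elementarity replaces Lemma \ref{L:groups}$(1)$. Second, when $b\sim c$ and $b\neq c$, the values of $\psi\to\forall\psi$ (respectively, $\exists\psi\to\psi$) on $Y$ do not go above the component $j$ and are cofinal in it. By safety they have a supremum, which is the least element of $C$ above $j$. Third, if $c\ll b$ and $b$ lies in the summand of some $j'\in J$, then $j'$ is the immediate successor of $j$ in $\Cc$ and $b$ is below all of $j'$. So $b\notin L$, and its image is in gap $j$.
\end{proof}

\begin{lem}\label{L:fromUniform}
For every uniform model there is a structure over a BL-chain $\D\ge\mathbf Q$ in which all first-order formulas have values and each quantified $\nu\in\Phi$ has value $v(\nu)$.
\end{lem}

\begin{proof}
Let $E$ and $\varepsilon_n$ be as in Theorem \ref{T:sound}, and let $E'$ be the same group ordered by the \emph{last} nonzero term. For $j\in J$, the chain $\D$ has the summand $\W(E'\times\Z^k\times K_j,u_j)$, where $K_j=E$ if $j\in J_\infty$ and $K_j=0$ otherwise. Let the \emph{block} $\mathbf P_j$ be the sum of the summands of $\B$ strictly between $j$ and $j^+$, or above $j$ if $j=\max J$. Directly above summand $j$ we place copies of $\mathbf P_j$. They are indexed by all integers if $d_j$ exists, and by the nonpositive integers otherwise.

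For $n\in\N$ define embeddings $\iota_n^+,\iota_n^-\colon\B\to\D$ that fix $Q$. On the summands in $J$ both are $(t,g,\kappa)\mapsto(\varepsilon_nt,g,\varepsilon_n\kappa)$. They send $\mathbf P_j$ to its copy number $-n$, except that $\iota_n^+$ sends it to copy $n$ when $d_j$ exists. The domain of the structure is $X\times\{+,-\}\times\N$, and the predicate for $p\in\Phi$ has value $\iota_n^\pm v_x(p)$ at $(x,\pm,n)$. Other predicates are constantly $\top$.

Call a map from a subset of $\N^m$ to $D$ \emph{simple} if it has one of the following forms. Here $r$ stands for integers such that $n_i+r\ge0$ on the domain.
\begin{enumerate}[(a)]
\item It is constant.
\item It gives copy number $n_i+r$, or copy number $-(n_i+r)$, of a fixed element of a block.
\item It takes values in a fixed component $j\in J$, and it is the sum of a constant and of finitely many expressions $(\varepsilon_{n_i+r}t,0,\varepsilon_{n_i+r}\kappa)$. We require $t=0$ unless a value that is not inner lies in summand $j$ of $\B$.
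\end{enumerate}
Call a map $\N^m\to D$ \emph{tame} if it is simple on each member of a finite partition of $\N^m$ into sets definable in $\langle\N,<\rangle$. We claim that, once the parts in $X\times\{+,-\}$ of its free variables are fixed, every first-order formula defines a tame map. This is clear for atoms.

The order between two simple maps, and the truncation of a sum at $u_j$, depend only on how the numbers $n_i+r$ compare with each other and with finitely many constants. So tame maps are closed under the BL-operations.

Now consider a quantifier over a variable $n$. By quantifier elimination for $\langle\N,<\rangle$ with zero and successor, we may assume that each member of the partition has the form $\{(\bar n,n):\bar n\in P,\ \lambda\le n\le\mu\}$. Here $\lambda\le\mu$ are constants or expressions $n_i+r$, and $\mu=\infty$ is allowed. A simple map is monotone in $n$, because the sign of a sum of terms $\varepsilon_{n+r}\kappa$ in $E$ or $E'$ does not depend on $n$. So its infimum and supremum are obtained by substituting $\lambda$ and $\mu$, or by letting $n$ tend to infinity. For a map that is not constant in $n$, the limit is as follows.
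\begin{itemize}
\item In case (b), for the block $\mathbf P_j$, it is $d_j$ or $m_j$. Note that $j\notin J_\infty$ by (L1).
\item In case (c), suppose that the terms involving $n$ add up to an element with nonzero first coordinate. Then the map is coinitial in an unbounded summand, say $i^+$. By (U) there is no block between $i$ and $i^+$, and by (L1) $i\notin J_\infty$. So the limit is $m_i$.
\item In the rest of case (c) we have $j\in J_\infty$, and the limit is obtained by deleting the terms involving $n$. On the definable set where the result is $0$, the limit is $d_j$, by (L1).
\end{itemize}
Taking the minimum or maximum over finitely many such maps proves the claim.

The same description of limits, together with (L3) and (L4), shows by induction that each $\psi\in\Phi$ has value $\iota_n^\pm v_x(\psi)$ at $(x,\pm,n)$.
\end{proof}

\begin{thm}\label{T:onevar}
Let $\Gamma\cup\{\varphi\}$ be a finite set of one-variable formulas, and let $\gamma=\bigwedge\Gamma$. The following are equivalent:
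\begin{enumerate}[$(1)$]
\item $\varphi$ is derivable from $\Gamma$ in {\rm BL}$\forall$;
\item $\varphi$ holds in every safe Kripke model of $\Gamma$;
\item there is no uniform model with $v(\forall\gamma)=\top\neq v(\forall\varphi)$.
\end{enumerate}
Deciding these conditions is coNP-complete, also when $\Gamma$ is required to be empty.
\end{thm}

\begin{proof}
The completeness of BL$\forall$ gives $(2)\Rightarrow(1)$. Its soundness and Lemma \ref{L:fromUniform} give $(1)\Rightarrow(3)$. Lemma \ref{L:toUniform} gives $(3)\Rightarrow(2)$, and shows that polynomially bounded models suffice in $(3)$. The upper and lower bounds follow as in Theorem \ref{T:main}, with no membership test.
\end{proof}

\begin{obs}
Both constructions preserve the property of having a two-element first summand, and that of being a product chain. Hence Theorem \ref{T:onevar} also holds for the predicate logics SBL$\forall$ and $\Pi\forall$, with the chains restricted accordingly.
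\end{obs}

\section{An undecidable subvariety}

The identities that define $\V$ in Theorem \ref{T:main} do not involve the quantifiers. In this section we show that this restriction is needed, even for algebras that satisfy $x^2\approx x^3$.

Fix a finite set of tiles, with horizontal and vertical matching relations, for which the following problem is undecidable: given a word $w=w_0\dots w_m$, is there a tiling of $\N^2$ whose bottom row begins with $w$? Such a set is obtained by the usual simulation of a universal Turing machine (see \cite{Rob,BGG}). Add one more tile that matches only itself, in both directions. Number the tiles $0,\dots,r$, the new one being $r$.

We use variables $p_0,\dots,p_{r+2}$ and $z$, and the terms
\begin{align*}
\mu&=\forall\Big(\bigwedge_{i\le r+2}\big((p_i\to p_i^2)\to p_i\big)\wedge\bigwedge_{i\le r+1}\delta_{p_i}(p_{i+1})\Big),\qquad \beta=\exists(p_0\vee\dots\vee p_{r+2}),\\
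f_i(z)&=z\vee\exists\big(p_i\wedge(p_0\to z)\big),\\
\theta_t(z)&=\bigwedge_{i\le t}(f_i(z)\to z)\wedge\bigwedge_{t<i\le r}\delta_z(f_i(z))\qquad(0\le t\le r),\\
\Psi(z)&=\big(f_{r+1}f_{r+2}(z)\leftrightarrow f_{r+2}f_{r+1}(z)\big)\wedge\bigvee\big(\theta_t(z)\wedge\theta_{t'}(f_{r+1}(z))\wedge\theta_{t''}(f_{r+2}(z))\big).
\end{align*}
The last join is over the triples such that $t'$ may be placed to the right of $t$ and $t''$ may be placed above $t$. Let $\mathbb U$ be the variety of monadic BL-algebras defined by
\begin{equation}\label{E:U}
x^2\approx x^3\qquad\text{and}\qquad\mu\le\beta\vee\Psi(\forall z).
\end{equation}
For a word $w$ consider the following inequality, where $f_{r+1}^{(l)}$ denotes the $l$-th iterate:
\begin{equation}\label{E:w}
\Big(\mu\wedge\bigwedge_{l\le m}\theta_{w_l}\big(f_{r+1}^{(l)}(\forall z)\big)\Big)^2\le\beta\vee\forall z .
\end{equation}

\begin{lem}
If \eqref{E:w} fails in $\mathbb U$, there is a tiling whose bottom row begins with $w$.
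\end{lem}

\begin{proof}
The inequality fails in an algebra in which $C=\exists A$ is a chain. Let $c$ be the value of $\forall z$. The value of the left-hand side is an idempotent $d\in C$ with $d>\beta\vee c$. Factor by the filter $\{a:a\ge d\}$, which is closed under $\forall$. In the quotient $C$ is still a chain, all the conjuncts on the left of \eqref{E:w} are $\top$, and $\beta\vee c\ne\top$. By \eqref{E:U}, $\Psi(c')=\top$ for all $c'\in C$.

The elements $c_{a,b}=f_{r+1}^{(a)}f_{r+2}^{(b)}(c)$ of $C$ are below $\beta\vee c$, so they differ from $\top$. For such an element $c'$, the equality $\theta_t(c')=\top$ says that $f_i(c')=c'$ for $i\le t$ and $c'\ll f_i(c')$ for $t<i\le r$. This holds for at most one $t$. Since $\Psi=\top$ on the chain $C$, the maps $f_{r+1}$ and $f_{r+2}$ commute, each $c_{a,b}$ has exactly one such $t$, and these tiles form a tiling. Its bottom row begins with $w$.
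\end{proof}

For the converse we build an algebra in which a single tuple satisfies $\mu\not\le\beta$. The second condition in \eqref{E:U} then speaks only about that tuple.

\begin{lem}
If there is a tiling whose bottom row begins with $w$, then \eqref{E:w} fails in $\mathbb U$.
\end{lem}

\begin{proof}
For $n=2^a3^bq$ with $q$ prime to $6$, let $\tau(n)$ be the tile at $(a,b)$. Put
\[
g_i(n)=n\ \ (i\le\tau(n)),\qquad g_i(n)=n+1\ \ (\tau(n)<i\le r),\qquad g_{r+1}(n)=2n,\qquad g_{r+2}(n)=3n .
\]
For $n\ge1$, these numbers are nondecreasing both in $i$ and in $n$.

Let $\Cc$ be the Gödel chain $0<1<2<\dots<\omega<\top$. For $n\ge1$, obtain $\B_n$ by inserting in $\Cc$ three-element Wajsberg summands numbered $0,\dots,r+2$, in this order. The $i$-th is placed between $g_i(n)-1$ and $g_i(n)$. Let $a_i(n)$ be its middle element. These are the only elements of $\B_n$ that are not idempotent.

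Let $\A=\prod_{n\ge1}\B_n$, with $\Cc$ embedded diagonally. It satisfies $x^2\approx x^3$. Condition (s1) holds because $\Cc$ is complete and each element of $\B_n$ has nearest elements of $C$ on both sides. Condition (s2) is clear, and (s3) holds because $a^2\le c$ implies $a\le c$. So $\A$ is a monadic BL-algebra with $\exists A=C$.

Take $p_i=a_i$. Then $\mu=\top$ and $\beta=\omega$. For an integer $c\ge1$, the element $a_0(n)\to c$ is $\top$ if $n\le c$, and is $c$ otherwise. Hence $f_i(c)=g_i(c)$, so $\theta_{\tau(c)}(c)=\top$ and $\Psi(c)=\top$. For $c\in\{0,\omega,\top\}$ we have $f_i(c)=c$ for all $i$. So $\theta_r(c)=\top$, and again $\Psi(c)=\top$. Moreover, \eqref{E:w} fails when $z$ is the integer $1$.

It remains to check \eqref{E:U} for an arbitrary assignment. If $\mu\le\beta$ there is nothing to prove. Otherwise $\beta<\mu$, so at each $n$ we have $p_i(n)\le\beta$, while every conjunct inside $\mu$ is greater than $\beta$. If $p_i(n)$ were idempotent, then $(p_i\to p_i^2)\to p_i$ would take the value $p_i(n)\le\beta$ at $n$. If $p_i(n)\ll p_{i+1}(n)$ failed, then $\delta_{p_i}(p_{i+1})$ would take the value $p_i(n)\vee p_{i+1}(n)\le\beta$ there. So $p_0(n),\dots,p_{r+2}(n)$ are the $r+3$ non-idempotent elements of $\B_n$, in increasing order. Thus $p_i=a_i$ for all $i$, and $\Psi(\forall z)=\top$. Therefore $\A\in\mathbb U$.
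\end{proof}

The two lemmas give the following result.

\begin{thm}\label{T:undec}
The finitely based variety $\mathbb U$ of monadic BL-algebras has an undecidable equational theory. Hence {\rm S5(BL)} has an undecidable extension by finitely many axioms, and $\mathbb U$ is not generated by its finite members.
\end{thm}

\subsection*{Conclusions and further work}

We have shown that adding Hájek's modalities to any consistent finitely axiomatized extension of basic logic gives a coNP-complete logic, and that the one-variable fragment of BL$\forall$ has the same complexity. On the other hand, a single further modal axiom can lead to undecidability.

Two questions remain. First, the proof of Theorem \ref{T:onevar} passes to divisible hulls and repeats blocks of summands, and these operations may leave a given variety. We do not know whether the one-variable fragment of $L\forall$ is decidable for every finitely axiomatizable $L$. Second, the proof of Theorem \ref{T:undec} uses non-idempotent elements in an essential way. It would be interesting to know whether every finitely based variety of monadic Gödel algebras is decidable.

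\end{document}
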